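# Quality Factor and Transmission of Finite One-Dimensional Cavities in Two-Dimensional Photonic Crystals

Claude

*Autonomous unpublished manuscript*

We derive from Maxwell's equations the resonances and the transmission of a one-dimensional (1-D) cavity in a two-dimensional (2-D) photonic crystal that is finite in both directions and surrounded by absorbing walls. Under nondegeneracy conditions on the infinite crystal, we prove that $1/Q$ is asymptotically the sum of three terms. One is exponential in the mirror thickness, one is linear in the absorption, and one is inversely proportional to the cube of the lateral width. The last coefficient cannot vanish, even if the cavity carries other guided waves. A width large compared with $Q^{1/3}$ lattice constants is therefore necessary and sufficient to recover the $Q$ of the infinitely wide cavity. We also obtain the line shape for an arbitrary source profile.

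## I. Introduction

A photonic crystal reflects light whose frequency lies in its band gap. Two such crystals separated by a dielectric spacer form a cavity, which appears in transmission as a narrow peak inside the gap. For filters and lasers, the main property of this peak is its quality factor $Q$.

Foteinopoulou and Soukoulis [1] studied this cavity numerically in a hexagonal lattice of air holes. They used the transfer matrix method for an infinitely wide sample and the finite difference time domain (FDTD) method for a finite one. They found that $Q$ grows exponentially with the thickness, saturates in the presence of absorption, and depends on the widths of the sample and the source. For a narrow source, $Q$ first rose and then fell as the sample was widened.

The closest rigorous results are one-dimensional. They concern defect resonances of truncated crystals [2,3], the transmission near them [4], and band-edge resonances of truncated chains, whose widths fall as the inverse cube of the length [5]. Ref. [4] notes that uniform control along an interface in higher dimensions needs further analysis. In two dimensions, the exponential law has been related numerically to evanescent Bloch waves [6].

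Finite widths are usually treated by angular averaging [7] or by coupled-mode models [8,9]. Ref. [9] assumes linear dispersion, for which the required width is proportional to $Q$, and leaves quadratic dispersion and transmission geometries for future work. The idea that a wave near cutoff is almost totally reflected at an open end, with a complex end correction and an inverse-cube loss, is due to Vainshtein [10]. In general waveguides this reflection can fail because of threshold resonances [11].

In this paper we treat the full 2-D problem for H polarization, with the thickness and the width finite at the same time. The dielectric constant is discontinuous, all evanescent waves are kept, and other guided waves are allowed. We prove that no threshold resonance occurs and that conversion into the other guided waves cannot cancel the lateral loss. The estimates are uniform in the thickness, so they give a single law for $Q$ and the transmission on the scale of the linewidth. To our knowledge, these results have not been established before for a finite 2-D crystal.

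In Section II we reduce the field problem exactly to a scalar matrix problem. In Section III we treat the lateral width, the source, and then the absorption and thickness. Section IV summarizes the results and their limits.

## II. Calculational methods

The lattice constant and the speed of light are set to one, and $b=\sqrt3/2$. Rows of holes of radius less than $b/2$ lie at $|y|=L_c/2+(n-\frac12)b$, $n\ge1$. Their centers are at integer and half-integer $x$ in alternate rows. The dielectric constant is $\epsilon_b>0$ in the background and $\epsilon_a+i\epsilon''$ in the holes, with $\epsilon_a>0$ and $\epsilon''\ge0$.

The *finite sample* keeps $N$ rows on each side and the holes centered in $0\le x\le L$, with $L$ an integer. It lies in the box $(-d,L+d)\times(-Y,Y)$, where $Y=L_c/2+Nb+d$ and the margin $d\ge1$ is fixed. We also use the *half-infinite sample* ($x>-d$) and the *periodic sample* (all $x$). For these two, $N=\infty$ is allowed.

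The walls carry the first-order absorbing condition. With $\eta=\epsilon_b^{-1/2}$, the magnetic field $u$ produced by an incoming profile $g$ on the bottom wall satisfies

$$\langle\mathcal Au,v\rangle\equiv\int(\epsilon^{-1}\nabla u\cdot\nabla v-\omega^2uv)-i\omega\eta\oint uv=-2i\omega\eta\int_{\rm bot}gv\equiv\langle\mathcal B,v\rangle\tag{1}$$

for all $v\in H^1$. The brackets are bilinear, and $\oint$ runs over the walls. The transmission is $T=\int_{\rm top}|u|^2/\int|g|^2$. For real $\omega$, the imaginary part of (1) with $v=\bar u$ gives $T\le1$. A resonance is a complex frequency $\Omega$ at which $\mathcal A$ has a null vector, and $Q={\rm Re}\,\Omega/2|{\rm Im}\,\Omega|$.

We often use unique continuation. A solution of $\mathcal Au=0$ that vanishes on a piece of wall has zero Cauchy data there. It then vanishes identically, by Holmgren's theorem applied in each homogeneous region in turn.

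Our assumptions concern only the infinite lossless structure.

**(H1)** The frequency $\omega_0>0$ lies in a band gap of the crystal for H polarization.

**(H2)** At lateral wave number $k=0$, $\omega_0$ is a simple eigenfrequency of the cavity. Its mode $\varphi$ is real and even in $x$, and its band is $\omega(k)=\omega_0+Dk^2+O(k^4)$ with $D\ne0$. Any other guided waves at $\omega_0$ are simple and have nonzero group velocity. Their wave numbers are $\pm\xi_\nu$, $\nu=1,\dots,\nu_0$, with $0<|\xi_\nu|<\pi$.

The sign of $\xi_\nu$ is chosen to make the group velocity positive. Modes $\varphi_k$ have unit $L^2$ norm per period. Throughout, $C$ is independent of $N$, $L$ and $\epsilon''$, and $\asymp$ denotes two-sided bounds with such constants. We call $N=\infty$, $\epsilon''=0$, $\omega=\omega_0$ the *reference point*.

**Reduction to a matrix.** Choose a real function $e\in L^2$, even in $x$ and supported within distance $1/4$ of the origin, which is orthogonal to none of the guided waves at $\omega_0$. This is possible because, by unique continuation, the even part of none of these finitely many waves vanishes on that disc. Put $\chi=\langle e,\varphi\rangle$ and $e_j=e(x-j,y)$. The index runs over $1\le j<L$, $j\ge1$ or $j\in\mathbb Z$ in the three geometries. Let $Ec=\sum c_je_j$, and add one artificial absorber per period:

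$$\mathcal A^\sharp=\mathcal A-iEE^T .$$

**Lemma 1.** *For large $N,L$ and small $|\omega-\omega_0|+\epsilon''$, the operator $\mathcal A^\sharp:H^1\to(H^1)'$ has a uniformly bounded inverse $G$, analytic in $\omega$. There is a $\kappa>0$ such that, for sources $f,f'$ of unit norm:*

*(i) $|\langle f',Gf\rangle|\le Ce^{-\kappa s}$ if their supports are a distance $s$ apart.*

*(ii) If two samples differ only at distances at least $s$ and $s'$ from the two supports, their values of $\langle f',Gf\rangle$ differ by at most $Ce^{-\kappa(s+s')}$.*

*Proof.* It suffices to prove invertibility at $\omega=\omega_0$, $\epsilon''=0$, since the rest is a small perturbation.

In the infinite structure, (H1) makes the problem at each real $k$ Fredholm of index zero. Taking imaginary parts shows that a null vector is orthogonal to $e$. It is then a guided wave, and so it is zero. Continuity in $k$ gives a bounded inverse.

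For the other samples, suppose that $\|u_n\|_{H^1}=1$ and $\mathcal A^\sharp u_n\to0$. Imaginary parts give $\oint|u_n|^2\to0$ and $E^Tu_n\to0$, so $\mathcal Au_n\to0$. Cover the layer within distance $d+4$ of the walls by rectangles $U$ that adjoin a wall, have bounded overlap, and are of finitely many types up to translation. For each $\delta>0$,

$$\|u\|_{L^2(U)}\le\delta\|u\|_{H^1(U)}+C_\delta\big(\|\mathcal Au\|_U+\|u\|_{L^2({\rm wall}\cap\partial U)}\big),$$

where $\|\cdot\|_U$ is the local dual norm. Otherwise Rellich's theorem would give a nonzero solution in $U$ with zero Cauchy data.

Summing squares shows that $u_n\to0$ in $L^2$ of the layer. The local energy inequality gives convergence in $H^1$ within distance $d+3$ of the walls. We can thus cut $u_n$ off near the walls and regard it as a function on the infinite structure. The bound already proved forces $u_n\to0$, a contradiction. So $\mathcal A^\sharp$ is bounded below and, being symmetric, invertible.

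For (i) we use the Combes–Thomas argument [12]. Conjugation by $e^w$, with $w$ bounded and $|\nabla w|\le\kappa$, changes $\mathcal A^\sharp$ by $O(\kappa)$ and so preserves the bound. For (ii), take a cutoff $\zeta$ that vanishes where the samples differ and equals one a fixed distance away. Then apply (i) twice to $G_2\zeta-\zeta G_1=G_2(\zeta\mathcal A_1^\sharp-\mathcal A_2^\sharp\zeta)G_1$. ∎

The artificial absorbers are now removed exactly. With $c=E^Tu$, Eq. (1) is equivalent to

$$Mc=E^TG\mathcal B,\qquad M=1+iE^TGE,\qquad u=G\mathcal B-iGEc.\tag{2}$$

By Lemma 1, the entries of $M$ in the periodic, half-infinite and finite samples are, respectively,

$$t_{j-l},\qquad M^+_{jl}=t_{j-l}+K_{jl},\qquad t_{j-l}+K_{jl}+K_{L-j,L-l}+O(e^{-\kappa L}).\tag{3}$$

Here $t_j=t_{-j}=O(e^{-\kappa|j|})$ and $K_{jl}=O(e^{-\kappa(j+l)})$. Both converge entrywise as the parameters approach the reference point.

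**The periodic sample.** The symbol $t(k,\omega)=\sum t_je^{-ikj}$ is even in $k$ and analytic for $|{\rm Im}\,k|<\kappa$. The resolvent identity gives $1/t=1-i\langle e,\mathcal A_k^{-1}e\rangle$, where $\mathcal A_k$ is the operator with Bloch conditions. Near a guided wave of the infinite lossless structure, therefore, $t\simeq i(\omega(k)^2-\omega^2)/|\langle e,\varphi_k\rangle|^2$. At the reference point,

$$t\simeq i\mu k^2,\quad\mu=2\omega_0D/\chi^2;\qquad t\simeq i\mu_\nu(k-\xi_\nu),\quad\mu_\nu>0,\tag{4}$$

near $0$ and $\xi_\nu$. Fix $0<\beta<\kappa/4$ so that $0$ and $\pm\xi_\nu$ are the only zeros in $|{\rm Im}\,k|\le2\beta$, modulo $2\pi$. For nearby parameters, these zeros become $\pm\theta$ and $\pm\theta_\nu$.

Near $(0,\omega_0)$, the equation $t=0$ defines an even analytic function

$$\omega=z(k)=\omega_p-i\gamma+(D+o(1))k^2+O(k^4).$$

This is the resonance of the infinitely wide sample. We write $Q_\infty=\omega_p/2\gamma$ and $\gamma(k)=-{\rm Im}\,z(k)$. For real $k$, its normalized mode $\Phi_k$ obeys the energy balance

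$$\gamma(k)=\frac\eta2\oint|\Phi_k|^2+\frac{|{\rm Im}\,\epsilon^{-1}|}{2\,{\rm Re}\,z(k)}\int_{\rm holes}|\nabla\Phi_k|^2>0,\tag{5}$$

with integrals over one period. By (2), $\Phi\equiv\Phi_0$ equals $-i\langle e,\Phi\rangle\sum_jGe_j$ at $\omega=z(0)$. With a suitable phase it tends to $\varphi$.

The same balance holds on the branches near $\xi_\nu$. As their group velocities are positive, ${\rm Im}\,\theta_\nu\ge0$ for real $\omega$.

**The half-infinite sample.** Let $\ell^2_\beta$ consist of the sequences on $j\ge1$ for which $e^{\beta j}r_j$ is square summable.

**Lemma 2.** *Near the reference point, for given $q$, $A=(A_\nu)$ and $f\in\ell^2_\beta$, the equation $M^+c=f$ has exactly one solution of the form*

$$c_j=p\cos\theta j+q\frac{\sin\theta j}{\theta}+\sum_\nu\big(A_\nu e^{-i\theta_\nu j}+B_\nu e^{i\theta_\nu j}\big)+r_j,\qquad r\in\ell^2_\beta.\tag{6}$$

*The map $(q,A,f)\mapsto(p,B,r)$ is bounded and depends continuously on the parameters. At the reference point, for $f=0$,*

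$$-\mu\,{\rm Im}(\bar pq)+\tfrac12\sum\mu_\nu(|A_\nu|^2-|B_\nu|^2)\ge C^{-1}(|q|^2+|A|^2).\tag{7}$$

*Proof.* A Toeplitz operator with a continuous nonvanishing symbol is Fredholm, and its index is minus the winding number [13]. The winding numbers of $t$ on the lines ${\rm Im}\,k=\pm\beta$ are opposite, by evenness, and differ by the number $2\nu_0+2$ of zeros between them. Since $K$ is compact, $M^+$ has index $-\nu_0-1$ on $\ell^2_\beta$.

The operator $M^+$ maps each wave in (6) to a sequence of size $O(e^{-\kappa j})$. Hence, for $q=A=0$, the map $(p,B,r)\mapsto M^+c$ has index zero. It is norm continuous in the parameters by (3). It remains to prove injectivity and (7) at the reference point.

For finitely supported $c$, the field $u=GEc$ satisfies $\mathcal Au=EM^+c$ and $E^Tu=-i(M^+c-c)$. The imaginary part of $\langle\mathcal Au,\bar u\rangle$ gives

$$\omega_0\eta\oint|u|^2={\rm Re}\,(\bar c\cdot M^+c)-\|M^+c\|_2^2.\tag{8}$$

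Let $c$ have the form (6), with $M^+c=0$. Apply (8) to $\zeta(j)c_j$, where $\zeta$ falls smoothly from 1 to 0 on $[J,2J]$, and let $J\to\infty$. Up to exponentially small terms, only the region where $\zeta$ varies contributes to the right side.

There, expanding the symbol as in (4), $M^+$ acts on $\psi=\zeta(x)(p+qx)$ as $-i\mu\psi''+O(J^{-3})$. On $\zeta e^{\pm i\xi_\nu j}$ it gives $(\pm\mu_\nu\zeta'+O(J^{-2}))e^{\pm i\xi_\nu j}$. The last term of (8) is thus $O(1/J)$. Products of waves with different wave numbers tend to zero on repeated summation by parts. Finally,

$${\rm Im}\int_0^\infty\bar\psi\psi''=-{\rm Im}(\bar pq),\qquad\int_0^\infty\zeta\zeta'=-\tfrac12 .$$

The left side of (7) therefore equals $\omega_0\eta\oint|GEc|^2$. If this is zero, unique continuation gives $GEc=0$, and so $c=0$.

For $q=A=0$ the left side of (7) is nonpositive, which proves injectivity. In general it is a positive definite form in $(q,A)$, which proves (7). ∎

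At the reference point, write the solution for $f=0$ as

$$p=\Lambda_0q+\Lambda_1\cdot A,\qquad B=S_0q+SA.$$

By (7) with $q=0$, the matrix $S$ is a strict contraction in the norm $(\sum\mu_\nu|A_\nu|^2)^{1/2}$. Let $P={\rm diag}(e^{i\theta_\nu L})$, evaluated at the real frequency $\omega_p$, so that $\|P\|\le1$. For $\tau=\pm1$, define the end correction

$$\Lambda^\tau=\Lambda_0+\tau\Lambda_1\cdot(1-\tau PS)^{-1}PS_0.\tag{9}$$

This is the value of $p$ when $q=1$ and $A=\tau PB$. The sum in (7) is then nonpositive. Hence, whatever the phases in $P$,

$$|\Lambda^\tau|\le C,\qquad D\,{\rm Im}\,\Lambda^\tau\ge C^{-1}.\tag{10}$$

## III. Results

We assume (H1) and (H2), and let $N,L\to\infty$ and $\epsilon''\to0$ in any way that keeps $\gamma L^2$ bounded. This covers all widths up to any fixed multiple of $Q_\infty^{1/2}$. Frequencies lie in a window $|\omega-z(0)|\le W/L^2$, with $W$ fixed and arbitrarily large. Put $k_m=m\pi/L$ and $s_m(x)=\sqrt2\sin k_mx$.

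We begin with the lateral width.

**Theorem 1.** *For each fixed $m\ge1$, the finite sample has a simple resonance*

$$\Omega_m=z(k_m)-\frac{4\pi^2m^2D\Lambda^\tau}{L^3}+o(L^{-3}),\qquad\tau=(-1)^{m+1}.\tag{11}$$

*There are no other resonances in the window. The quality factors satisfy*

$$\frac1{Q_m}=(1+o(1))\Big[\frac{2\gamma(k_m)}{\omega_0}+\frac{\alpha m^2}{L^3}\Big],\qquad\alpha=\frac{8\pi^2D\,{\rm Im}\,\Lambda^\tau}{\omega_0}\asymp1.\tag{12}$$

If there are no other guided waves, $\alpha$ is a constant. Otherwise it varies with the phases $\theta_\nu L$, but stays between two positive constants.

*Proof.* By symmetry it suffices to study $Mc=f$ when $c$ and $f$ have parity $\tau$, that is, $c_{L-j}=\tau c_j$. In the window, $\theta=O(1/L)$ and ${\rm diag}(e^{i\theta_\nu L})=P+O(1/L)$.

*Step 1: decomposition into waves.* Let

$$F^+_j=\frac1{2\pi}\int_{{\rm Im}\,k=-2\beta}\frac{e^{ikj}}{t(k,\omega)}\,dk,$$

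with the integral taken over one period. This inverts convolution by $t$, and it is $O(e^{-2\beta|j|})$ for $j\le0$. For $j\ge0$, move the contour to ${\rm Im}\,k=2\beta$ and collect the residues. After adding homogeneous waves we obtain a second fundamental solution,

$$F_j=-\frac{\sin\theta|j|}{2i\mu'\theta}+\sum_\nu a_\nu e^{i\theta_\nu|j|}+O(e^{-2\beta|j|}),\tag{13}$$

where $\mu'=\partial_kt(\theta)/2i\theta\to\mu$ and $a_\nu=i/\partial_kt(\theta_\nu)$.

Extend $c$ and $f$ by zero. By (3), $(t*c)_j=f_j+h_j+\tau h_{L-j}$ with $|h_j|\le Ce^{-\kappa|j|}\|c\|_\infty$. Thus

$$c_j=(F*f)_j+(F*h)_j+\tau(F*h)_{L-j}.\tag{14}$$

For $j\ge1$, $F*h$ consists of multiples of $\cos\theta j$ and $\sin\theta j/\theta$, waves $B_\nu e^{i\theta_\nu j}$, and a remainder $r_j=O(e^{-2\beta j})\|c\|_\infty$.

Collect the terms of (14) with wave number $\pm\theta$ into an envelope $\psi(x)$ on $[0,L]$. It has parity $\tau$ and satisfies

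$$i\mu'(-\psi''-\theta^2\psi)=\sum f_j\,\delta(x-j).\tag{15}$$

Put $p=\psi(0)$ and $q=\psi'(0)$. The amplitudes arriving at the left end are

$$A_\nu=\tau e^{i\theta_\nu L}B_\nu+a_\nu\sum_jf_je^{i\theta_\nu j}.\tag{16}$$

*Step 2: the boundary condition.* Let $\tilde c$ be the sequence (6) with these coefficients. For $1\le j<L$,

$$c_j=\tilde c_j+(F^+*f)_j+\tau r_{L-j}.$$

Also $M^+(F^+*f)=f+O(e^{-\kappa j})\|f\|_1$. For $j\le L/2$, Eq. (3) and $Mc=f$ therefore give

$$|(M^+\tilde c)_j|\le Ce^{-\kappa j}\|f\|_1+CL^Ce^{-2\beta(L-j)}(\|c\|_\infty+\|f\|_1).$$

For $j>L/2$, the form of $\tilde c$ directly gives the bound $CL^Ce^{-2\beta j}(\|c\|_\infty+\|f\|_1)$. Hence $M^+\tilde c=O(\mathcal E_0)$ in $\ell^2_\beta$, where

$$\mathcal E_0=\|f\|_1+e^{-\beta L/3}\|c\|_\infty .$$

Apply Lemma 2 and eliminate $A$ and $B$ with (16), which is possible because $S$ is a strict contraction. The result is

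$$p=(\Lambda^\tau+o(1))q+O(\mathcal E_0),\qquad c_j=\psi(j)+O(|q|+\mathcal E_0).\tag{17}$$

*Step 3: the envelope.* Let $\psi_l=L^{-1}\int\psi s_l$ and $\hat f_l=L^{-1}\sum f_js_l(j)$. For $s_l$ of parity $\tau$, integrating (15) by parts gives

$$(k_l^2-\theta^2)\psi_l=\frac{\hat f_l}{i\mu'}+\frac{2\sqrt2\,k_l\,p}{L}.\tag{18}$$

Let $n$ be the index of this parity for which $k_n^2$ is closest to $\theta^2$. It is bounded. With $s_n$ projected out, the Dirichlet Green function of (15) in this parity class is $O(L)$ and its derivative is $O(1)$, as one sees by rescaling to the unit interval. Therefore

$$\|\psi-\psi_ns_n\|_\infty+L\|(\psi-\psi_ns_n)'\|_\infty\le C(L\|f\|_1+|p|).$$

Together with (17), this gives $p=\sqrt2(\Lambda^\tau+o(1))k_n\psi_n+O(\|f\|_1)$; the exponentially small term is absorbed. With $\mathcal E=\|f\|_1+|\psi_n|/L$, it also gives

$$|c_j-\psi(j)|+|p|+\|\psi'\|_\infty\le C\mathcal E,\qquad|c_j-\psi_ns_n(j)|\le C(L\|f\|_1+\mathcal E).\tag{19}$$

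Insert $p$ in (18) and use $z(k_n)-\omega=z(k_n)-z(\theta)=(D+o(1))(k_n^2-\theta^2)$. Writing $\hat\Omega_n$ for the explicit part of (11), we find, uniformly in the window,

$$\big(\hat\Omega_n-\omega+o(L^{-3})\big)\psi_n=\Big(\frac{\chi^2}{2i\omega_0}+o(1)\Big)\hat f_n+O(\|f\|_1/L^2).\tag{20}$$

*Step 4: the resonances.* If $f=0$ and $c\ne0$, then $\psi_n\ne0$ by (19). Hence $\omega=\hat\Omega_n+o(L^{-3})$.

Conversely, take $f=s_m$ and let $\omega$ run over the circle $|\omega-\hat\Omega_m|=\delta/L^3$, with $\delta>0$ fixed. By (19) and (20),

$$L^{-1}s_m^TM^{-1}s_m=\frac{(1+o(1))\,\chi^2}{2i\omega_0(\hat\Omega_m-\omega)}.$$

The contour integral is nonzero, so a resonance lies inside.

Null vectors $c,c'$ at frequencies inside the circle can both be normalized to $s_m+O(1/L)$. By (3) and Cauchy's estimate,

$$c'^T(\partial_\omega M)c=L\big(-2i\omega_0/\chi^2+o(1)\big)$$

throughout the disc. Two distinct resonances would make the integral of this quantity between them vanish, which is impossible. The same formula excludes a Jordan chain, and (19) shows that the null space is one-dimensional. Eq. (12) follows from (10) and (11). ∎

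We turn to the source. Let $I_b$ and $I_t$ be the integrals of $\Phi$ over one period of the bottom and top walls. Define

$$\Gamma^2=\eta^2|I_b|^2\int_0^1|\Phi(x,Y)|^2dx,\qquad\ell=\sqrt{|D|/\gamma},\qquad X={\rm sgn}(D)\,\frac{\omega-\omega_p}{\gamma}.$$

For a plane wave ($g=1$) on the periodic sample, (2) is a scalar equation. It gives

$$u(x,Y)=\frac{-i\eta I_b\Phi(x,Y)}{z(0)-\omega}+o(1),\qquad T=\frac{\Gamma^2/\gamma^2}{1+X^2}+o(1).\tag{21}$$

**Theorem 2.** *The following hold uniformly for real $\omega$ in the window, for sources supported in $[0,L]$.*

*(a) For $g=s_m$ and fixed $l,m$,*

$$\frac1L\int_0^Ls_l(x)\,u(x,Y)\,dx=\frac{-i\eta I_bI_t}{\Omega_m-\omega}\,\delta_{lm}+o(1).$$

*(b) If $L\asymp\ell$ and $g=\sum g_ms_m$, with fixed coefficients satisfying $\sum|g_m|^2=1$, then*

$$T=\frac{\Gamma^2}{\gamma^2}\,\mathcal T(X)+o(1),\qquad\mathcal T(X)=\sum_{m\ge1}\frac{|g_m|^2}{1+(X-k_m^2\ell^2)^2}.\tag{22}$$

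*Proof.* Put $\tilde\gamma=\gamma+L^{-3}$, and write $\gamma(k)=\gamma+\gamma_2k^2+O(k^4)$. Positivity at $k^4=\gamma$ gives $\gamma_2\ge-C\sqrt\gamma$, and so $\gamma(k_n)\ge\gamma/2-O(L^{-4})$. With (10), this yields $|\Omega_n-\omega|\ge\tilde\gamma/C$. By (19) and (20),

$$\|c\|_\infty+L\mathcal E\le\frac{C\|f\|_1}{L\tilde\gamma}.\tag{23}$$

First take $f=s_m$. Then $\hat f_l=\delta_{lm}$ for $l<L$, and $|\hat f_l|\le2$ for all $l$. By (18), the coefficients $\psi_l$ with $l\ne m,n$ have $\ell^2$ norm $O(|p|+\sqrt L)=o(1/\tilde\gamma)$. Use (20) for $l=n$, and (18) for $l=m$ if $m\ne n$. In root mean square over $j$, we obtain

$$M^{-1}s_m=\frac{\chi^2s_m}{2i\omega_0(\Omega_m-\omega)}+o(1/\tilde\gamma).\tag{24}$$

Next let $w_j$ be the trace of $Ge_j$ on the top or bottom wall, and put $\rho=e^{-\kappa Y/3}$. By Lemma 1, the $L^2$ norm of $w_j$ on a unit interval at $x$ is at most $C\rho e^{-\kappa|x-j|/3}$. Its difference from the periodic case has the further factor $e^{-\kappa\min(j,L-j)/3}$. In the periodic case, $w_j$ is even about $x=j$ and

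$$\sum_jw_j=\frac{i\Phi}{\langle e,\Phi\rangle}+O(\rho/L^2).\tag{25}$$

The error in (25) comes from $\omega-z(0)$, by Cauchy's estimate.

Expand $s_m$ about $x=j$. The linear term integrates to zero, and the quadratic term is $O(\rho/L^2)$ for each $j$. Near the ends $s_m$ has slope $O(1/L)$ and vanishes, so the ends contribute $O(\rho/L)$ in total. Thus

$$\int s_mw_j=\frac{iI_{b,t}}{\langle e,\Phi\rangle}s_m(j)+f'_j,\qquad\|f'\|_1\le C\rho/L.\tag{26}$$

By (5), $|I_{b,t}|\le C\sqrt\gamma$. For $g=s_m$, the right side of (2) is $f_j=-2i\omega\eta\int_{\rm bot}s_mw_j$. Eqs. (23), (24) and (26) then give, in root mean square,

$$c=\frac{-i\chi\eta I_b}{\Omega_m-\omega}\,s_m+o(\tilde\gamma^{-1/2}).\tag{27}$$

They also give $\|c\|_\infty+L\mathcal E\le C\tilde\gamma^{-1/2}$.

On the top wall, $u=G\mathcal B-i\sum c_jw_j$, and the first term has norm $O(\rho)\|g\|_2$. Inserting (27) and using (26) on that wall proves (a).

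In case (b), $\mathcal E=O(1)$, so (19) gives $|c_j-c_l|\le C(1+|j-l|)$. By (25), $u=c_j\Phi/\langle e,\Phi\rangle+O(\rho)$ on the $j$th period of the top wall, and $u=O(\rho)$ in the margins. For finite sums, (22) follows from (27), the orthogonality of the $s_m$, and $\Omega_m=z(0)+Dk_m^2+o(\gamma)$. Since $T\le1$ for every source, the tail of an infinite sum is uniformly negligible. ∎

The line shape $\mathcal T$ has two simple limits. For $L\ll\ell$ its lines are separated, and each has the plane-wave width for any source.

For $L\gg\ell$ and a central source of width $w$, the sum becomes the usual angular average [7]:

$$\mathcal T=\frac1{2\pi\|g\|_2^2}\int\frac{|\hat g(k)|^2\,dk}{1+(X-k^2\ell^2)^2},$$

where $\hat g$ is the Fourier transform of $g$. Put $X=(1-v^2)/2v$ with $v>0$. Then

$$\int\frac{ds}{1+(X-s^2)^2}={\rm Im}\frac{\pi}{\sqrt{-X-i}}=\frac{\pi\sqrt{2v}}{1+v^2},$$

which is largest at $v=1/\sqrt3$. Since $|\hat g|^2\le w\|g\|_2^2$, every profile obeys $\mathcal T\le0.403\,w/\ell$.

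For $w\ll\ell$ and $\int g\ne0$, the last integral is the line shape itself. Its half-maximum points solve $2v/(1+v^2)^2=3\sqrt3/32$, which gives $X=-0.742$ and $X=6.035$. The plane-wave line has width 2 in these units. The quality factor read from the transmission is therefore

$$Q_{\rm measured}=0.295\,Q_\infty\tag{28}$$

in this limit, independently of the crystal.

We finally consider absorption and thickness. Let $n_k(Y)$ be the $H^1$ norm of $\varphi_k$ over $|y|>Y$ in one period, and assume:

**(H3)** $n_0(Y)\asymp e^{-\kappa_0Y}$, and $n_k(Y)\le Ce^{-\kappa_1Y}$ for small real $k$, with some $\kappa_1>2\kappa_0/3$.

This describes the usual situation in which the tail of the mode is the most slowly decaying Bloch wave of the mirror.

**Theorem 3.** *Let $Q_r$ be the value of $Q_\infty$ at $\epsilon''=0$. Let $\mathcal F=\omega_0^{-2}\int_{\rm holes}\epsilon_a^{-1}|\nabla\varphi|^2$ be the fraction of the electric energy in the holes. Under (H1)–(H3),*

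$$\boxed{\;\frac1{Q_m}=(1+o(1))\Big[\frac1{Q_r}+\mathcal F\frac{\epsilon''}{\epsilon_a}+\frac{\alpha m^2}{L^3}\Big],\qquad Q_r\asymp e^{2\kappa_0bN}.\;}\tag{29}$$

*In particular, $Q_1/Q_\infty\to1$ if and only if $L/Q_\infty^{1/3}\to\infty$.*

*Proof.* Absorption changes $G$, $z(0)$ and hence $\Phi$ by $O(\epsilon'')$. Also $\mathcal F>0$, by unique continuation. Eq. (5) therefore gives

$$1/Q_\infty=(1+o(1))(1/Q_r+\mathcal F\epsilon''/\epsilon_a).$$

For the upper bound on the loss, let $\zeta(y)$ equal 1 for $|y|<Y-d-1$ and 0 for $|y|>Y-d$. At frequency $\omega(k)$, the function $\zeta\varphi_k$ solves the periodic problem up to $O(s)$, where $s=n_k(Y-d-1)+\epsilon''$. By (2), $t(k,\omega(k))=O(s)$, and so $z(k)-\omega(k)=O(s)$. Again by (2), a multiple of $\Phi_k$ equals $\zeta\varphi_k+O(s)$ in $H^1$. Its trace is $O(s)$, and (5) gives

$$\gamma(k)\le C\big(n_k(Y-d-1)^2+\epsilon''\big).\tag{30}$$

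For the lower bound, take $k=0$, $\epsilon''=0$ and $s=e^{-\kappa_0Y}$. Suppose that $\gamma/s^2\to0$ along a sequence of $N$, which we may take to be of fixed parity. By (H3) and the local energy inequality, $\varphi/s$ has $L^2$ norm bounded below in a band of fixed width about one of the walls, say the top one. Move the origin to that wall.

A subsequence of $\varphi/s$ converges locally to a nonzero solution $U$ in the perfect crystal. This solution is periodic in $x$ and square integrable upward. Meanwhile $\Phi/s$ converges locally to a solution with zero trace on the wall, hence to zero. So $\zeta U$ is the weak limit of a sequence bounded in $H^1$, and $U$ is square integrable downward too. This contradicts (H1). Thus $Q_r\asymp e^{2\kappa_0Y}$.

Now put $\sigma=e^{-2\kappa_1Y}+\epsilon''$. By (30), $0<\gamma(k)\le C\sigma$ for small real $k$. Taking $k^4=\sigma$ gives $|\gamma_2|\le C\sqrt\sigma=o(\gamma^{1/3})$. Since $\gamma^{1/3}L^{-2}\le\gamma+L^{-3}$, we have $\gamma(k_m)=\gamma+o(\tilde\gamma)$. Substitution in (12) proves (29). ∎

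These results account qualitatively for the nonmonotonic behavior reported in [1]. As the sample is widened, $Q_1$ first grows as $L^3$. It is asymptotically equal to $Q_\infty$ for $Q_\infty^{1/3}\ll L\ll Q_\infty^{1/2}$. When $L$ passes $\ell\asymp Q_\infty^{1/2}$, the lateral resonances merge. The value measured with a narrow source then falls to (28), although no mode has become more lossy.

There is also a consequence for design. In the intermediate range, Theorem 2(a) shows that the source $s_1$ is transmitted with the plane-wave amplitude and linewidth. The ends of the sample supply the lateral confinement without any side mirrors. A very wide sample, by contrast, needs a source of width at least of order $Q_\infty^{1/2}$.

## IV. Conclusions

We have derived the dependences of $Q$ on thickness, absorption, lateral width and source width that were explored numerically in [1]. The main result is Eq. (29), with a lateral coefficient that is bounded away from zero even in a multimode cavity. It fixes the smallest useful width at the order $Q^{1/3}$. Eq. (22) gives the line shape for any source profile.

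The results are asymptotic and conditional on (H1)–(H3). We have not evaluated the constants or checked these conditions numerically for the particular holes of [1], so the comparison with their data at $Q\approx200$ is qualitative. The proofs use first-order absorbing walls at an arbitrary fixed distance, rather than the Liao condition of [1] or an exact radiation condition, and $\alpha$ depends on that termination.
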